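# A Short Analysis of Expected Termination Time for Population Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a population protocol, anonymous finite-state agents meet in random pairs until they settle on a common output. Blondin, Esparza and Kučera bound the expected number of meetings by cutting computations into stages. Their main theorem gives syntactic conditions under which a stage with $n$ agents ends after $O(n^3)$, $O(n^2\log n)$ or $O(n^2)$ expected interactions.

We obtain all three bounds from one estimate on the number of progress steps that can still occur. The same quantity gives their general polynomial bound. Their remaining bound, $2^{O(n)}$, is false, and we show that the correct worst case is $2^{\Theta(n\log n)}$.

## 1 Introduction

Population protocols [2] describe large groups of identical agents with constant memory. At each step two agents are drawn at random and update their states. A protocol has produced its answer once all agents hold the same output and no later interaction can change it. Its cost is the expected number of interactions until then, as a function of the number $n$ of agents.

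Blondin, Esparza and Kučera [4] gave an algorithm that bounds this cost for all $n$ at once. It divides computations into finitely many *stages* and classifies each stage by inspecting the transitions. The bounds come from Section 5 of [4], whose main theorem covers three classes of stages, with costs $O(n^3)$, $O(n^2\log n)$ and $O(n^2)$. Two companion theorems give $O(n^c)$ and $2^{O(n)}$ for the other stages.

The original proof of the main theorem uses two potential functions. The first weights each state by its depth in a graph of strongly connected components. The second, used for the quadratic bound, is built from the highest currently active states and needs its own analysis in phases.

This paper replaces both by the *budget* of a configuration, the largest number of progress steps that can still occur. The budget is monotone by definition. In the three classes of stages, the number of pairs of agents able to make progress is at least a constant times the $0$th, $1$st and $2$nd power of the budget. The three bounds are therefore the cases $j=0,1,2$ of one sum,
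$$n^2\sum_{k=1}^{O(n)}k^{-j}.$$
This proves the main theorem at full strength (Theorem 8), and the budget also gives the $O(n^c)$ bound (Theorem 10). We use no lemma of [4]. The only external result we need is Dickson's lemma, and only for Theorem 10.

The $2^{O(n)}$ bound cannot be proved, because it fails for a protocol with three states (Theorem 11). We prove the optimal replacement $2^{O(n\log n)}$ (Theorem 6).

**Related work.** The definitions in Section 3 come from [4]. So do the observation that each agent can descend only a bounded number of times, and the use of upward-closed sets for the $O(n^c)$ bound, which is an instance of backward coverability [1]. Lemma 5 is Wegener's fitness-level method [10]. Sums of the form above are standard for single chemical reactions; see, e.g., [7].

The closest later work is by Czerner et al. [5]. They get a cubic bound from linear potentials (see also [8]). They get a quadratic bound from a *rapidness* condition, which compares the rate of transitions with the square of the remaining potential, and which they verify for the protocols they construct. Lemma 7(c) is an inequality of that kind. Our contribution is to derive it from the hypothesis of [4] by counting the nodes of a binary forest, so that no potential has to be constructed.

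Stage graphs were later redesigned for qualitative verification [3]. The tool Peregrine 2.0 already reports $2^{O(n\log n)}$ as its weakest bound [9], so we do not claim that upper bound as new.

**Structure of the paper.** Section 2 fixes the model, and Section 3 recalls the data attached to a stage. Section 4 proves the upper bounds, Section 5 proves the lower bound, and Section 6 concludes.

## 2 Population protocols

A protocol has a finite set $Q$ of states, some of them initial, an output $0$ or $1$ for each state, and a set $T$ of *transitions* $AB\mapsto CD$. Both sides of a transition are multisets of two states, and the left side is its *head*. Every such multiset is the head of some transition. A transition is *idle* if its two sides are equal, and heads not mentioned in an example have only an idle transition. We write $q=|Q|$ and $r=|T|$. Constants in $O(\cdot)$ may depend on the protocol.

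### 2.1 Executing population protocols

A *configuration* $\mathcal C\in\mathbb N^Q$ records how many of the $n\ge2$ agents are in each state. A head $AB$ is *enabled* if two distinct agents have states $A$ and $B$.

A *step* draws an ordered pair of distinct agents uniformly, draws a transition with the corresponding head uniformly, and applies it. Thus a given ordered pair fires a given applicable transition with probability at least $1/(rn^2)$. An *execution* is a finite sequence of steps, and a *run* is an infinite one.

A configuration is *stable* if, for some output value, all agents have this output in every configuration reachable from it. The *interaction complexity* is the expected number of steps to a stable configuration, maximized over initial configurations of size $n$.

### 2.2 Properties of configurations

We use propositional formulae over the atoms $A$, meaning $\mathcal C(A)>0$, and $A!$, meaning $\mathcal C(A)=1$. The formula $\xi_{AB}$ says that $AB$ is disabled. It is $\neg A\vee\neg B$ if $A\ne B$, and $\neg A\vee A!$ if $A=B$. For a set $M$ of heads, let $\Psi_M=\bigwedge_{AB\in M}\xi_{AB}$. We write $\mathcal C\models\Box\varphi$ if every configuration reachable from $\mathcal C$, including $\mathcal C$, satisfies $\varphi$.

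## 3 Stages of population protocols

A stage graph is a finite acyclic graph whose nodes are sets of configurations and cover the initial configurations. Suppose that its sinks contain only stable configurations, and that from every other node some successor is reached in $O(f(n))$ expected steps. Then the interaction complexity is $O(f(n))$, by the strong Markov property and induction on the height of a node. It is therefore enough to study the passage from one stage to the next.

Fix a partial truth assignment $\pi$ to the atoms, read as a conjunction of literals, and a set $\mathcal T$ of heads. They record what is already known to hold forever. Let
$$\Gamma=\{\mathcal C:\ \mathcal C\models\Box(\pi\wedge\Psi_{\mathcal T})\}.$$
This set is closed under steps. In [4], these objects and those defined below mostly carry a subscript $\nu$, which names a case in the construction of the stage graph. Our proofs work for arbitrary $\pi$ and $\mathcal T$.

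### 3.1 The transformation graph

Let $V$ be the set of states that $\pi$ does not set to false. A non-idle transition $AB\mapsto CD$ is *live* if its states lie in $V$ and $(\pi\wedge\Psi_{\mathcal T})\Rightarrow\xi_{AB}$ is not a tautology. Every non-idle transition that can fire in $\Gamma$ is live.

The *transformation graph* $G$ has vertex set $V$, and its edges are generated by the live transitions.

- If the two sides of $AB\mapsto CD$ share no state, it generates $A\to C$, $A\to D$, $B\to C$ and $B\to D$.
- Otherwise the transition can be written $AB\mapsto AD$, and it generates $B\to D$.

An edge is *crossing* if it joins different strongly connected components (SCCs). A live transition that generates a crossing edge is a *progress transition*, and a step that fires one is a *progress step*. Let $\mathit{Exp}$ be the set of heads of progress transitions, and let $\mathcal U$ be the union of the non-bottom SCCs. Every crossing edge starts in $\mathcal U$, and no edge enters $\mathcal U$ from outside.

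**Definition 1.** The stage is *fast* if, for every $A\in\mathcal U$, the following formula is a tautology:
$$(\pi\wedge\Psi_{\mathcal T}\wedge\neg\Psi_{\mathit{Exp}}\wedge A)\ \Rightarrow\bigvee_{B:\,AB\in \mathit{Exp}}\neg\xi_{AB}.$$

**Definition 2.** The stage is *very fast* if, for every live transition $AB\mapsto CD$ with at least one of its states in $\mathcal U$, neither $C$ nor $D$ lies in the SCC of $A$ or of $B$.

The wording in [4] does not explicitly exempt idle transitions from Definition 2. Exempting them weakens the hypothesis, so our theorem covers both readings.

**Example 3.** Let $\pi$ and $\mathcal T$ be empty. The protocol with the single transition $AB\mapsto CC$ gives a very fast stage. The protocol with the single transition $AB\mapsto AC$ gives a stage that is fast but not very fast. In both, $\mathit{Exp}=\{AB\}$.

### 3.2 The end of a stage

A disabled head may become enabled again. The following test from [4] finds a set of heads for which this cannot happen once all of them are disabled.

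Let $\mathcal J$ be the largest $M\subseteq\mathit{Exp}$ such that, for every $XY\in M$, written in either order, and every transition $AB\mapsto XZ$, the formula $(\pi\wedge\Psi_{\mathcal T}\wedge\Psi_M\wedge\chi)\Rightarrow\xi_{AB}$ is a tautology. Here
$$\chi=\begin{cases}\text{true}&\text{if }Z=Y,\\ \neg X\wedge Y&\text{if }Z\ne Y\text{ and }X\ne Y,\\ X!&\text{if }Z\ne Y,\ X=Y\text{ and }X\notin\{A,B\},\\ \text{false}&\text{otherwise.}\end{cases}$$

**Lemma 4.** *If $\mathcal C\in\Gamma$ satisfies $\Psi_{\mathcal J}$, then it satisfies $\Box\Psi_{\mathcal J}$.*

*Proof.* It suffices to consider one step. Suppose that a step from $\mathcal C$ enables $XY\in\mathcal J$. It supplies a missing agent, say in state $X$, so it fires some $AB\mapsto XZ$.

If $Z\ne Y$ and $X\ne Y$, then $X$ was empty and $Y$ was already populated. If $Z\ne Y=X$, then the count of $X$ rose from $1$ to $2$, so $X\notin\{A,B\}$. In every case $\mathcal C\models\chi$. Hence $AB$ was disabled, a contradiction. ∎

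For the case $\mathit{Exp}=\emptyset$, call an edge $A\to B$ *stable* if it is generated by a transition $AC\mapsto BC$ where $\pi$ sets $C$ to true and $C\ne A$.¹ Let $\mathcal I$ be the union of the non-bottom SCCs of the graph on $V$ formed by the stable edges.

The next stage is entered when the run first satisfies the following *target*.

| Case | Target |
|---|---|
| $\mathit{Exp}=\emptyset$ | $\bigwedge_{A\in\mathcal I}\neg A$ |
| $\mathit{Exp}\ne\emptyset$ and $\mathcal J\ne\emptyset$ | $\Box\Psi_{\mathcal J}$ |
| $\mathit{Exp}\ne\emptyset$ and $\mathcal J=\emptyset$ | $\Box\Psi_{\mathit{Exp}}$ |

Let $\mathit{Reach}(n)$ be the expected number of steps to the target, maximized over configurations of size $n$ in $\Gamma$. The function $\mathit{Reach}_{S,S_\nu}$ of [4] maximizes over a subset of $\Gamma$, so our upper bounds apply to it.

¹ For the assignments $\pi$ computed in [4], this differs from the definition there only by the requirement $C\ne A$. The requirement is needed. With transitions $AA\mapsto AB$ and $BB\mapsto AA$, the state $A$ would otherwise belong to $\mathcal I$ although it can never be emptied.

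## 4 Bounding the interaction complexity

All our upper bounds rest on one probabilistic lemma.

**Lemma 5.** *Let $\mathcal F\subseteq\Gamma$ and $d\ge1$. Give each configuration of size $n$ in $\Gamma\setminus\mathcal F$ a rank in $\{1,\dots,m\}$, so that no step between two of them increases the rank. Suppose that from rank $k$ the run reaches $\mathcal F$ or a smaller rank within $d$ steps with probability at least $p_k>0$. Then, from every configuration of size $n$ in $\Gamma$, the expected number of steps to $\mathcal F$ is at most $d\sum_{k=1}^m1/p_k$.*

*Proof.* Before the first visit to $\mathcal F$, the times spent at rank $k$ form an interval. By the Markov property, its length exceeds $id$ with probability at most $(1-p_k)^i$. Its expected length is thus at most $d\sum_{i\ge0}(1-p_k)^i=d/p_k$. Sum over $k$. ∎

### 4.1 Case $\mathit{Exp}=\emptyset$

**Theorem 6.** *If $\mathit{Exp}=\emptyset$, then $\mathit{Reach}\in2^{O(n\log n)}$.*

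*Proof.* In $\Gamma$, an agent can always follow a stable edge without changing the state of any other agent, since the required partner is present. Each agent can leave $\mathcal I$ in fewer than $q$ such steps, so the target is reachable within $qn$ steps. Apply Lemma 5 with a single rank, $d=qn$ and $p_1=(rn^2)^{-qn}$. ∎

### 4.2 Case $\mathit{Exp}\ne\emptyset$ and $\mathcal J\ne\emptyset$

For $\mathcal C\in\Gamma$ we count three things.

- The *budget* $b(\mathcal C)$ is the supremum of the number of progress steps in an execution from $\mathcal C$.
- $e(\mathcal C)$ is the number of ordered pairs of distinct agents whose states form a head in $\mathit{Exp}$.
- $u(\mathcal C)$ is the number of agents with states in $\mathcal U$.

Part (a) below shows that the budget is finite. By its definition, no step increases it and every progress step decreases it. A progress step occurs with probability at least $e(\mathcal C)/(rn^2)$, so it remains to compare $e$ with $b$.

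**Lemma 7.** *Let $\mathcal C\in\Gamma$, and write $b,e,u$ for the three values at $\mathcal C$.*

- *(a) $b\le qu\le qn$.*
- *(b) If the stage is fast and $e\ge1$, then $e\ge b/q$.*
- *(c) If the stage is very fast, then $e\ge\big(b/(q^22^q)\big)^2$.*

*Proof.* We follow individual agents along an execution, and we may choose which participant of a step receives which new state. Choose so that each participant keeps its state or follows an edge of $G$, and so that in a progress step at least one follows a crossing edge. This is possible for both kinds of transition in Section 3.1.

(a) An agent follows fewer than $q$ crossing edges, and none if it starts outside $\mathcal U$.

(b) By Definition 1, each agent in $\mathcal U$ is the first member of a pair counted by $e$. So $e\ge u\ge b/q$.

(c) By Definition 2, a live transition with a state in $\mathcal U$ generates four crossing edges. So these are exactly the progress transitions, and both of their participants start in $\mathcal U$. Since $\mathcal U$ cannot be entered from outside, a participant of a progress step has so far changed state only in progress steps.

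Take an execution from $\mathcal C$ with $b$ progress steps, and arrange these steps in a forest. A step is a *root* if it is the first progress step of both participants. Otherwise, pick a participant that had an earlier progress step, and let the latest such step be the *parent*.

A step has at most two children, one for each participant. A child consumes a state produced by its parent, and in every progress step there is a crossing edge from each consumed state to each produced state. A branch of $t$ steps therefore yields a path of $t$ crossing edges, so $t<q$. Each tree thus has fewer than $2^q$ nodes, and there are at least $b/2^q$ roots.

The roots involve disjoint pairs of agents, all still in the states they had in $\mathcal C$. As there are at most $q^2$ heads, some $s\ge b/(q^22^q)$ roots share a head $AB\in\mathit{Exp}$. Order each of these pairs so that its states are $(A,B)$. The first agent of any pair can meet the second agent of any pair, so $e\ge s^2$. ∎

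**Theorem 8 (main theorem of [4]).** *Let $\mathit{Exp}\ne\emptyset$ and $\mathcal J\ne\emptyset$. Then:*

- *$\mathit{Reach}\in O(n^3)$.*
- *If the stage is fast, then $\mathit{Reach}\in O(n^2\log n)$.*
- *If the stage is very fast, then $\mathit{Reach}\in O(n^2)$.*

*Proof.* Let $\mathcal F=\{\mathcal C\in\Gamma:e(\mathcal C)=0\}$. Since $\mathcal J\subseteq\mathit{Exp}$, Lemma 4 shows that every configuration of $\mathcal F$ satisfies the target.

Let $j=0,1,2$ in the three respective cases, and let $\varepsilon=(q^22^q)^{-2}$. On $\Gamma\setminus\mathcal F$, Lemma 7 gives $1\le b\le qn$ and $e\ge\varepsilon b^j$. Lemma 5, with rank $b$, $d=1$ and $p_k=\varepsilon k^j/(rn^2)$, yields
$$\mathit{Reach}(n)\le\frac{rn^2}{\varepsilon}\sum_{k=1}^{qn}\frac1{k^j}.$$
The sum is $O(n)$, $O(\log n)$ and $O(1)$, respectively. ∎

**Remark 9.** The argument for the quadratic bound in [4] considers the states occurring in enabled heads. It keeps those that are highest in $G$ and asserts that two of them can interact. When idle transitions are ignored, this can fail. The transitions
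$$AB\mapsto ZZ,\qquad XY\mapsto ZZ,\qquad XW\mapsto AA,\qquad BW\mapsto YY$$
give a very fast stage. If exactly $A,B,X,Y$ are populated, the edges $X\to A$ and $B\to Y$ leave only $B$ and $X$ as highest, and $BX$ is idle. Lemma 7(c) needs no such selection.

### 4.3 Case $\mathit{Exp}\ne\emptyset$ and $\mathcal J=\emptyset$

We use Dickson's lemma [6]: every infinite sequence $\mathcal C_0,\mathcal C_1,\dots$ in $\mathbb N^Q$ has indices $i<j$ with $\mathcal C_i\le\mathcal C_j$ componentwise.

**Theorem 10.** *If $\mathit{Exp}\ne\emptyset$ and $\mathcal J=\emptyset$, then $\mathit{Reach}\in O(n^c)$ for a computable constant $c$.*

*Proof.* Let $N_i$ be the set of all configurations, of any size, from which a head of $\mathit{Exp}$ can be enabled within $i$ steps. These sets are upward closed and increase with $i$. If we could pick $\mathcal C_i\in N_{i+1}\setminus N_i$ for every $i$, the sequence would contradict Dickson's lemma. So $N_d=N_{d+1}$ for some $d$. Each set determines the next, so $N_i=N_d$ for all $i\ge d$.

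Such a $d$ is computable. A witness for membership in $N_{i+1}$ involves at most $2i+4$ agents, so $N_i=N_{i+1}$ can be tested on the configurations with at most that many agents.

In $\Gamma$, the target $\Box\Psi_{\mathit{Exp}}$ holds exactly when $b=0$. If $b(\mathcal C)\ge1$, then $\mathcal C\in N_d$, so some execution of at most $d+1$ steps from $\mathcal C$ ends in a progress step. Lemma 5, with rank $b$, blocks of $d+1$ steps and $p_k=(rn^2)^{-(d+1)}$, gives
$$\mathit{Reach}(n)\le(d+1)\,qn\,(rn^2)^{d+1}.$$
Take $c=2d+3$. ∎

## 5 A matching lower bound for $\mathit{Exp}=\emptyset$

The bound $2^{O(n)}$ in [4] is obtained by assigning probability $2^{-O(n)}$ to an execution of $O(n)$ steps, each of probability about $1/n^2$ or more. That product is only guaranteed to be $2^{-O(n\log n)}$, and the difference is real.

**Theorem 11.** *There is a three-state protocol for which the algorithm of [4] constructs a stage with $\mathit{Exp}=\emptyset$ and $\mathit{Reach}_{S,S_\nu}(n)\ge(n-2)!$ for all $n\ge3$.*

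*Proof.* Take states $A,B,C$, all initial, with outputs $0,1,1$ and transitions
$$AC\mapsto BC,\qquad AB\mapsto AA.$$
At the initial stage, consider the case $\nu$ in which all three states are populated. Only $C$ is never consumed, so the algorithm obtains $\pi=C$ and $\mathcal T=\emptyset$. The edges of $G$ are $A\to B$ and $B\to A$, and only the first is stable. Hence $\mathit{Exp}=\emptyset$ and $\mathcal I=\{A\}$.

Put one agent in $C$, and let $k$ of the other $m=n-1$ agents be in $A$. A step decreases $k$ by one with probability $x_k=2k/(n(n-1))$, and increases it by one with probability $(m-k)x_k$. Let $t_k$ be the expected time to go from $k$ to $k-1$, which is finite. Conditioning on the first step gives
$$x_kt_k=1+(m-k)x_kt_{k+1}\qquad(1\le k<m).$$
Thus $t_k\ge(m-k)t_{k+1}$, and $t_m\ge1$ implies $t_1\ge(m-1)!=(n-2)!$. For $n\ge3$, the configuration with $k=1$ populates all three states, and its expected time to the target is $t_1$. ∎

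No configuration containing both $A$ and $C$ is stable, so $(n-2)!$ also bounds the interaction complexity of this protocol from below. Up to renaming, its two transitions form a final phase of the four-state majority protocol that serves as the first running example of [4].

## 6 Conclusion

All polynomial stage bounds of [4] follow from counting the progress steps that remain. For the main theorem, the three hypotheses only determine whether the number of pairs able to make progress is at least constant, linear or quadratic in that count. For stages without progress transitions, the worst case is $2^{\Theta(n\log n)}$.

We have not optimized the dependence on the protocol. Our constant in the quadratic bound is exponential in $|Q|$, and, as in [4], the proof of Theorem 10 gives no efficient way to find the exponent.

## References

1. P. A. Abdulla, K. Čerāns, B. Jonsson, Y.-K. Tsay. General decidability theorems for infinite-state systems. *LICS*, 1996.
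2. D. Angluin, J. Aspnes, Z. Diamadi, M. J. Fischer, R. Peralta. Computation in networks of passively mobile finite-state sensors. *Distributed Computing* 18(4), 2006.
3. M. Blondin, J. Esparza, M. Helfrich, A. Kučera, P. J. Meyer. Checking qualitative liveness properties of replicated systems with stochastic scheduling. *CAV*, 2020. arXiv:2005.03555.
4. M. Blondin, J. Esparza, A. Kučera. Automatic analysis of expected termination time for population protocols. *CONCUR*, 33:1–33:16, 2018. arXiv:1807.00331.
5. P. Czerner, R. Guttenberg, M. Helfrich, J. Esparza. Fast and succinct population protocols for Presburger arithmetic. arXiv:2202.11601, 2022.
6. L. E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. *American Journal of Mathematics* 35(4), 1913.
7. D. Doty, M. Hajiaghayi. Leaderless deterministic chemical reaction networks. arXiv:1304.4519, 2013.
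8. D. Doty, B. Heckmann. The computational power of discrete chemical reaction networks with bounded executions. arXiv:2405.08649, 2024.
9. J. Esparza, M. Helfrich, S. Jaax, P. J. Meyer. Peregrine 2.0: Explaining correctness of population protocols through stage graphs. arXiv:2007.07638, 2020.
10. I. Wegener. Theoretical aspects of evolutionary algorithms. *ICALP*, 2001.
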